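\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\title[Global Embedding]{A Global Embedding Theorem for Hypersurfaces of Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global form of the Campbell--Magaard theorem: every closed real analytic Riemannian manifold of dimension $n\geq 3$ is a hypersurface in a Ricci-flat manifold. If the metric is only smooth, it is a boundary metric of a Ricci-flat collar, and it is the metric of a Cauchy surface in a vacuum spacetime. The same holds for any Einstein constant. For noncompact manifolds we give a counterexample.
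\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\gamma)$ be a pseudo-Riemannian manifold of dimension $n$. We ask whether it can be realized as a hypersurface in a manifold whose metric $g$ satisfies
\begin{equation}\label{EE}
\Ric(g)=\lambda g
\end{equation}
for a given constant $\lambda$. Near a two-sided hypersurface we can write $g=\kappa\,dt^2+\gamma_t$, with $\kappa=\pm1$ and $\gamma_0=\gamma$. Let $K=\frac12\partial_t\gamma_t|_{t=0}$, viewed as an endomorphism of $TM$, and let $\pi=(\tr K)I-K$. The Gauss and Codazzi equations impose the {\em constraints}
\begin{equation}\label{constraints}
\dv_\gamma\pi=0,\qquad \kappa\,Q(\pi)=(n-1)\lambda-R(\gamma),
\end{equation}
where $R$ is the scalar curvature and
\[ Q(\pi)=\tr(\pi^2)-\frac{(\tr\pi)^2}{n-1}=\tr(K^2)-(\tr K)^2. \]

The classical result is due to Campbell \cite{Campbell} and Magaard \cite{Magaard}: if $\gamma$ is real analytic, then each point of $M$ has a neighborhood which is a hypersurface in a Ricci-flat manifold. Dahia--Romero \cite{DR} treat all signatures and Einstein constants. These proofs solve \eqref{constraints} by the Cauchy--Kovalevskaya theorem, and so they are local on $M$. The lack of a global theorem was pointed out by Lidsey--Romero--Tavakol--Rippl \cite[Section 6]{LRTR}, who suggested that in general one extra dimension may not be enough.

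Koiso \cite{Koiso} showed that a global analytic solution of the constraints gives a global embedding. When $R(\gamma)$ is constant and $\lambda$ is in a suitable range, $K$ can be taken to be a multiple of the identity; see Ammann--Moroianu--Moroianu \cite[Section 2]{AMM}. Global Ricci-flat embeddings of higher codimension were studied by Avalos--Dahia--Romero \cite{ADR}. A global extension of the Campbell--Magaard theorem was also announced in the preprint \cite{Katz}. We make no use of it, and in the Ricci-flat case Theorem \ref{thm:noncompact} below rules out a statement that covers all analytic manifolds. Our first result is that on compact sets one extra dimension suffices.

\begin{thm}\label{thm:analytic}
Let $(M,\gamma)$ be a real analytic pseudo-Riemannian manifold of dimension $n\geq3$, with $n\geq4$ if $\gamma$ is indefinite. Let $\Omega\subset M$ be open with compact closure; if $M$ is closed we may take $\Omega=M$. For any $\lambda\in\R$ and $\kappa=\pm1$ there are $T>0$ and a real analytic metric $g=\kappa\,dt^2+\gamma_t$ on $\Omega\times(-T,T)$ with
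\[ \Ric(g)=\lambda g,\qquad \gamma_0=\gamma. \]
\end{thm}

For example, any relatively compact region of an analytic four-dimensional spacetime lies in a five-dimensional vacuum spacetime.

In the smooth category the Riemannian Cauchy problem is in general not solvable \cite{AMM}, and the natural question is one-sided. It is the collar version of the Dirichlet problem for Einstein metrics, discussed by Anderson \cite{An}. For a boundary at conformal infinity the corresponding question was answered by Gursky--Sz\'ekelyhidi \cite{GS}. Starting from their approach, we answer it for a boundary at finite distance.

\begin{thm}\label{thm:smooth}
Let $(M,\gamma)$ be a smooth closed Riemannian manifold of dimension $n\geq3$, and let $\lambda\in\R$.

\smallskip
\noindent $(i)$ There is a Riemannian metric $g$ on $M\times[0,1]$, smooth up to the boundary, which satisfies \eqref{EE} and induces $\gamma$ on $M\times\{0\}$.

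\smallskip
\noindent $(ii)$ $(M,\gamma)$ is isometric to a Cauchy hypersurface in a smooth globally hyperbolic Lorentzian manifold satisfying \eqref{EE}.
\end{thm}

Thus the vacuum equations place no restriction on the intrinsic geometry of a closed spatial slice. Both theorems fail for $n=2$: if $\lambda=0$ and $\kappa R(\gamma)<0$, then $\det K<0$, and the eigenlines of $K$ force $\chi(M)=0$. Compactness cannot be dropped either.

\begin{thm}\label{thm:noncompact}
For each $n\geq3$ there is a real analytic Riemannian metric on $\R\times T^{n-1}$ which has no isometric immersion in any Ricci-flat Riemannian or Lorentzian manifold of dimension $n+1$.
\end{thm}

We do not treat indefinite metrics in dimension three, and we make no claim about completeness of the ambient metrics.

Let us describe the proofs. The idea that we take from \cite{GS} is to give up the Cauchy problem, and to solve the gauge-fixed Einstein equation on a collar with {\em only} the Bianchi condition imposed on the inner boundary. This problem is underdetermined. Once extra variations are allowed, the surjectivity of its linearization comes down to that of the divergence operator on $M$, which is obstructed by Killing fields. In \cite{GS} the Killing fields are removed by a conformal change, and the analysis is done by rescaling and the Fourier transform. Here $\gamma$ is fixed, so we solve modulo Killing fields and then show that the obstruction vanishes. In place of rescaling we allow a divergence-free source, which we push away from $M\times\{0\}$.

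A second difference is that Dirichlet data are not elliptic \cite{An}. It is known that they behave better when $\pi$ is definite; see Witten \cite{Witten}, and An--Anderson \cite{AA} for the Lorentzian problem. We replace one Dirichlet condition by the Gauss equation, in the spirit of the Weyl problem \cite{Nirenberg}, and this gives an elliptic boundary condition when $\pi>0$.

The main new difficulty is to find the initial tensor $\pi$. At conformal infinity it is umbilic to leading order, while for $\lambda=0$ there is no such solution to perturb. Since \eqref{constraints} is homogeneous in $\pi$, it is enough to find a sufficiently nondegenerate solution of $\dv\pi=0$, $Q(\pi)=0$. We construct a H\"older continuous one by the method of Nash \cite{Nash} and Kuiper \cite{Kuiper}, steering the iteration so that $K$ has rank at least three. Under this condition the constraints are underdetermined elliptic. In contrast to isometric embeddings in Euclidean space, the rough solution can then be replaced by a smooth or analytic one.

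In Section \ref{sec:nonlinear} we set up the nonlinear problem and deduce Theorems \ref{thm:analytic} and \ref{thm:smooth} from two results, one on the linearized operator and one on the constraints. These are proved in Sections \ref{sec:linear} and \ref{sec:constraints}. Theorem \ref{thm:noncompact} is proved in Section \ref{sec:noncompact}.

\section{The nonlinear problem}\label{sec:nonlinear}

Let $\cS$ be the bundle of $\gamma$-self-adjoint endomorphisms of $TM$, which we identify with symmetric $2$-tensors. Write $A\cdot B=\tr(AB)$. The tensor $K$ is recovered from $\pi$ by $K(\pi)=\frac{\tr\pi}{n-1}I-\pi$, and
\begin{equation}\label{dQ}
Q(\pi+w)=Q(\pi)+dQ_\pi(w)+Q(w),\qquad dQ_\pi(w)=-2K(\pi)\cdot w.
\end{equation}
Throughout, $\delta^*$ is the symmetrized covariant derivative. The following is proved in Section \ref{sec:constraints}.

\begin{thm}\label{thm:constraints}
Let $(M,\gamma)$ be a smooth compact pseudo-Riemannian manifold, possibly with boundary, with $n\geq3$, and $n\geq4$ if $\gamma$ is indefinite. For every $f\in C^\infty(M)$ there is a section $\pi$ of $\cS$, smooth in the interior, with
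\[ \dv\pi=0,\qquad Q(\pi)=f. \]
Moreover we can arrange the following.
\begin{enumerate}
\item If $M$ is a domain in a real analytic manifold on which $\gamma$ and $f$ are analytic, then $\pi$ is analytic in the interior.
\item If $M$ is closed and $\gamma$ is Riemannian, then $\pi$ is positive definite, and every smooth function is of the form $dQ_\pi(w)$ with $w$ smooth and $\dv w=0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:analytic} and \ref{thm:smooth}$(ii)$]
Take $f=\kappa\big((n-1)\lambda-R(\gamma)\big)$. For Theorem \ref{thm:analytic}, apply Theorem \ref{thm:constraints} on a compact smooth domain containing $\overline\Omega$ in its interior. An analytic solution of \eqref{constraints} is, near each point, the Cauchy data of a unique analytic solution $\kappa\,dt^2+\gamma_t$ of \eqref{EE}; see \cite{Koiso}, and \cite{DR} for general signature. By uniqueness these solutions patch together near $\overline\Omega\times\{0\}$. For Theorem \ref{thm:smooth}$(ii)$ take $\kappa=-1$, and use Choquet-Bruhat's theorem that smooth Riemannian solutions of the constraints have a smooth globally hyperbolic development \cite{CB}.
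\end{proof}

For the rest of this section and the next, $M$ is closed, $\gamma$ is Riemannian and $\kappa=1$. Fix a solution $\pi$ of \eqref{constraints} as in Theorem \ref{thm:constraints}(2), and define
\[ g_0=dt^2+\gamma+2tK(\pi)\quad\text{on } X=M\times[0,T], \]
with $T$ small. For a metric $g$ on $X$ let
\[ \cG(g)=\Big(\Ric(g)-\tfrac12R(g)g+\tfrac{n-1}{2}\lambda g\Big)^\sharp, \qquad
\Lambda_g\omega=\Big(\delta_g^*\omega-\tfrac12(\tr_g\delta_g^*\omega)g\Big)^\sharp, \]
where $\omega$ is a one-form and $\sharp$ raises both indices using $g$. Then $\dv_g\cG(g)=0$, and \eqref{EE} is equivalent to $\cG(g)=0$. Let $\gamma_g,\pi_g$ be the data that $g$ induces on $\{t=0\}$, and let $\nu=dt/|dt|_g$. There the normal and tangential parts of $\cG(g)(\nu,\cdot)$ are
\begin{equation}\label{GC}
\begin{aligned}
2\,\cG(g)(\nu,\nu)&=(n-1)\lambda-R(\gamma_g)-Q(\pi_g),\\
\cG(g)(\nu,\cdot)^{\top}&=-\dv_{\gamma_g}\pi_g.
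\end{aligned}
\end{equation}
In particular $S_0=\cG(g_0)$ satisfies $S_0(dt,\cdot)=0$ on $\{t=0\}$.

We fix the gauge with the Bianchi operator $\beta(h)=-\dv_{g_0}h+\frac12d\tr_{g_0}h$. With respect to $g_0$ we have
\begin{equation}\label{weitz}
\beta(\delta^*\omega)=-\dv\Lambda\omega=\tfrac12\big(\nabla^*\nabla\omega-\Ric(\omega)\big).
\end{equation}
By the Poincar\'e inequality we can fix $T$ so small that this operator is coercive on $H^1_0(X)$. Then for all $g$ close to $g_0$ in $C^1$,
\begin{equation}\label{coercive}
\int_X(\Lambda_g\omega)^{ab}\,\nabla^g_a\omega_b\,dV_g\geq c\Vert\omega\Vert_{H^1}^2,\qquad \omega\in H^1_0(X).
\end{equation}

Next we define the boundary operators on $\{t=0\}$. Let $u=\frac12\log(\frac1n\tr_\gamma\gamma_g)$, and set
\[ \cB_1(g)=\gamma_g-e^{2u}\gamma,\qquad
\cB_2(g)=e^{2u}\big((n-1)\lambda-Q(\pi_g)\big)-R(\gamma)+u. \]
Thus $\cB_1(g)$ is the $\gamma$-trace-free part of $\gamma_g$, and $\cB_2$ has order one. Both vanish at $g_0$. For $C^2$ metrics, \eqref{GC} gives
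\begin{equation}\label{B2}
\cB_2(g)=2e^{2u}\cG(g)(\nu,\nu)+e^{2u}R(\gamma_g)-R(\gamma)+u.
\end{equation}

We now introduce the sources. Fix $p>n+1$. For contravariant symmetric tensors $S\in W^{1,p}(X)$ let
\[ \cD_gS=\big(\dv_gS,\ S(dt,\cdot)|_{t=0}\big)\in L^p(X)\times W^{1-1/p,p}(M). \]
The operator $\cD_{g_0}$ has a bounded right inverse $\cR$. Indeed, taking $S=(\delta^*Y)^\sharp$ with $Y=0$ on $\{t=T\}$ gives the traction--displacement problem of linear elasticity. This is elliptic, and is uniquely solvable in $W^{2,p}$ by Korn's inequality. Since $W^{1,p}\subset C^0$, the operator $\cD_g$ depends smoothly on $g\in W^{1,p}$. For $g$ near $g_0$ in $W^{1,p}$ the same is therefore true of its right inverse $\cR_g=\cR(\cD_g\cR)^{-1}$.

For small $\e\geq0$ let $\psi_\e(x,t)=(x,\e+(1-\e/T)t)$, which maps $X$ onto $M\times[\e,T]$. Define
\[ \Sigma_\e(g,S)=(\psi_\e)_*\big(S-\cR_{g'}\cD_{g'}S\big),\qquad g'=\psi_\e^*g, \]
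extended by zero to $\{t<\e\}$. This tensor is $g$-divergence-free on $M\times[\e,T]$, and its contraction with $dt$ vanishes on $\{t=\e\}$. Hence it is weakly divergence-free on all of $X$.

Let $\mathfrak{k}$ be the space of Killing fields of $\gamma$. For $(g,S,Z)$ near $(g_0,S_0,0)$ in $W^{2,p}\times\ker\cD_{g_0}\times\mathfrak{k}$, we define
\[ \cF_\e(g,S,Z)=\begin{pmatrix}
\cG(g)+\Lambda_g\beta(g)-\Sigma_\e(g,S)-\cR_g(0,Z)\\
\beta(g)|_{\partial X}\\ \cB_1(g)\\ \cB_2(g)\end{pmatrix}
\in\begin{pmatrix}L^p(X)\\ W^{1-1/p,p}(\partial X)\\ W^{2-1/p,p}(M)\\ W^{1-1/p,p}(M)\end{pmatrix}, \]
where the third space consists of trace-free tensors. These maps are smooth, and $\cF_0(g_0,S_0,0)=0$. As in \cite{GS}, the gauge condition is the only condition on $\{t=T\}$. The first step of the next proof is a weak form of the gauge argument in \cite{GL,GS}.

\begin{lem}\label{lem:zero}
Let $\e>0$ be small, and let $(g,S,Z)$ be a zero of $\cF_\e$ close to $(g_0,S_0,0)$. Then on $M\times[0,\e)$ the metric $g$ is smooth and satisfies \eqref{EE}, and $\gamma_g=\gamma$.
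\end{lem}

\begin{proof}
By approximation, $\dv_g\cG(g)=0$ holds weakly for $g\in W^{2,p}$. Both source terms are weakly divergence-free, and so $\Lambda_g\beta(g)$ is as well. Testing against $\beta(g)\in H^1_0$ and using \eqref{coercive}, we get $\beta(g)=0$.

On $M\times[0,\e)$ the metric solves the quasilinear elliptic system
\[ \cG(g)+\Lambda_g\beta(g)=\cR_g(0,Z)\in W^{1,p}, \]
with $\beta(g)$, $\cB_1(g)$ and $\cB_2(g)$ vanishing on $\{t=0\}$. In local coordinates, the tangential difference quotients of $g$ solve linear boundary problems with uniformly bounded data. Their leading coefficients are $W^{1,p}$-close to those of the linearization at $g_0$, which is elliptic by Lemma \ref{lem:LS} below. The $L^p$ estimates of \cite{ADN} bound the difference quotients locally in $W^{2,p}$, and the equation then controls $\partial_t^2g$. So $g\in W^{3,p}_{loc}(M\times[0,\e))\subset C^2$, and \eqref{GC} and \eqref{B2} apply.

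On $\{t=0\}$ we have $\cG(g)(dt,\cdot)=Z$, which is tangent to $M$. Thus $\cG(g)(\nu,\nu)=0$. Since $\gamma_g=e^{2u}\gamma$, equation \eqref{B2} becomes
\[ -2(n-1)\Delta_\gamma u-(n-1)(n-2)|du|^2+u=0. \]
By the maximum principle $u=0$, so $\gamma_g=\gamma$. Now \eqref{GC} gives $Z=-|dt|_g\dv_\gamma\pi_g$, and as $Z$ is a Killing field,
\[ \int_M\frac{|Z|^2}{|dt|_g}=\int_M\pi_g\cdot\delta^*Z=0. \]
Therefore $Z=0$, and $\cG(g)=0$ on $M\times[0,\e)$. Smoothness up to $\{t=0\}$ follows from the Schauder estimates for the same boundary problem.
\end{proof}

The following is proved in Section \ref{sec:linear}.

\begin{thm}\label{thm:linear}
The linearization of $\cF_0$ at $(g_0,S_0,0)$ is surjective.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:smooth}$(i)$]
As $\e\to0$, the operators $\psi_\e^*$ on $W^{1,p}$ and $(\psi_\e)_*$ on $L^p$ are uniformly bounded and converge strongly to the identity. The inclusions $W^{2,p}\subset W^{1,p}\subset L^p$ are compact, so they converge in norm as operators $W^{2,p}\to W^{1,p}$ and $W^{1,p}\to L^p$ respectively. The map $(g',S)\mapsto S-\cR_{g'}\cD_{g'}S$ is smooth from $W^{1,p}\times W^{1,p}$ to $W^{1,p}$. It follows that $\cF_\e\to\cF_0$ in $C^1$ on a fixed ball about $(g_0,S_0,0)$.

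By Theorem \ref{thm:linear} and Lemma \ref{lem:graves} below, $\cF_\e$ has a zero converging to $(g_0,S_0,0)$ as $\e\to0$. Fix a small $\e>0$. By Lemma \ref{lem:zero}, the restriction of $g$ to $M\times[0,\e/2]\cong M\times[0,1]$ is the metric we want.
\end{proof}

The perturbation result needed here is the following form of Graves' theorem.

\begin{lem}\label{lem:graves}
Let $F_\e$ be $C^1$ maps from a ball about $x_0$ in a Banach space to another Banach space, with $F_\e\to F_0$ in $C^1$. If $F_0(x_0)=0$ and $L=dF_0(x_0)$ is surjective, then for small $\e$ there are zeros $x_\e\to x_0$ of $F_\e$ at which $dF_\e$ is surjective.
\end{lem}

\begin{proof}
There is a $C$ such that $Ly=f$ always has a solution with $\Vert y\Vert\leq C\Vert f\Vert$. On a smaller ball, and for small $\e$, we have $\Vert dF_\e-L\Vert\leq 1/(2C)$, so $dF_\e$ is surjective there. Define $x_{k+1}=x_k-y_k$, where $y_k$ is such a solution for $f=F_\e(x_k)$. Each step at least halves $\Vert F_\e(x_k)\Vert$, so the $x_k$ converge to a zero within $2C\Vert F_\e(x_0)\Vert$ of $x_0$.
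\end{proof}

\section{The linearized problem on $M\times[0,T]$}\label{sec:linear}

In this section we prove Theorem \ref{thm:linear}. All operators are taken with respect to $g_0$, and a prime denotes the derivative in $g$. The first component of the linearization is
\begin{equation}\label{lin}
(h,s,Z)\mapsto\cG'h+\Lambda\beta(h)-\Sigma_0'h-s-\cR(0,Z),
\end{equation}
where $\Sigma_0'h=-\cR\big((\dv'h)S_0,0\big)$. Differentiating $\dv_g\cG(g)=0$ shows that
\begin{equation}\label{Sigma'}
\dv(\cG'h-\Sigma_0'h)=0,\qquad (\Sigma_0'h)(dt,\cdot)|_{t=0}=0.
\end{equation}

\subsection{The model problem on a half-space}
The principal part of $\cG'+\Lambda\beta$ is $-\frac12\Delta$ followed by the invertible map $h\mapsto(h-\frac12(\tr h)g_0)^\sharp$; see \cite{Besse}.

\begin{lem}\label{lem:LS}
The operators $(\beta,\cB_1',\cB_2')$ on $\{t=0\}$ satisfy the complementing condition for $\cG'+\Lambda\beta$.
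\end{lem}

\begin{proof}
Freeze the coefficients at a boundary point, in orthonormal coordinates with $x^0=t$. We must show that if $h=\hat h\,e^{\sqrt{-1}\xi\cdot x-t}$, with $|\xi|=1$, is annihilated by the principal parts of the boundary operators, then $\hat h=0$.

The condition from $\cB_1'$ is $\hat h_{ij}=a\delta_{ij}$. Write $v_j=\hat h_{j0}$, $c=\hat h_{00}$ and $\tau=na+c$. The Bianchi condition reads
\[ v=\sqrt{-1}\,(a-\tau/2)\,\xi,\qquad \sqrt{-1}\,\xi\cdot v-c+\tau/2=0. \]
Hence $(n-1)a=0$, so $a=0$ and $v=-\frac12\sqrt{-1}\,c\,\xi$. The principal part of $\cB_2'h$ is $\pi^{ij}(\partial_th_{ij}-2\partial_ih_{j0})$, and its vanishing gives $c\,\pi^{ij}\xi_i\xi_j=0$. Since $\pi$ is definite, $c=0$.
\end{proof}

With $\pi$ replaced by $I$, this calculation shows that the Bianchi condition, the conformal class and the mean curvature are elliptic boundary conditions on $\{t=T\}$, as in Anderson \cite{An}. Restrict for the moment to $s=0$, $Z=0$, and to those $h$ which fix the last two of these data to first order. The term $\Sigma_0'$ is bounded into $W^{1,p}$, and so it is compact into $L^p$. By \cite{ADN} the restricted linearization is Fredholm. The range of the full linearization thus contains a closed subspace of finite codimension, and is therefore closed. It remains to show that it contains all smooth data.

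\subsection{The proof of Theorem \ref{thm:linear}}
Let $(F,b_0,b_1,b_2)$ be smooth data. We first determine the gauge. By \eqref{weitz} and the choice of $T$, there is a smooth one-form $\omega$ with
\[ \dv\Lambda\omega=\dv F,\qquad \omega|_{\partial X}=b_0. \]
Let $V=(F-\Lambda\omega)(dt,\cdot)|_{t=0}$.

Next we find $Z\in\mathfrak{k}$ and $h_1=\dot\gamma+2t\dot K$, where $\dot\gamma,\dot K$ are smooth tensors on $M$, such that on $\{t=0\}$
\begin{equation}\label{bdry}
\cB_1'h_1=b_1,\qquad \cB_2'h_1=b_2,\qquad (\cG'h_1)(dt,\cdot)=V+Z.
\end{equation}
The first equation holds if $\dot\gamma=b_1+2\dot u\gamma$. Given the third, \eqref{B2} shows that the second is equivalent to
\[ -2(n-1)\Delta_\gamma\dot u+\dot u=b_2-2\,dt(V)-R'(b_1), \]
and we define $\dot u$ by this equation. With $\dot\gamma$ now fixed, a change of $\dot K$ changes the variation of $\pi$ by an arbitrary section $w$ of $\cS$. By \eqref{GC}, the tangential and normal parts of $(\cG'h_1)(dt,\cdot)$ then change by $-\dv w$ and $-\frac12dQ_\pi(w)$. The image of the divergence is $\mathfrak{k}^\perp$, so for a suitable $Z$ we can solve the tangential part of the third equation. By Theorem \ref{thm:constraints}(2) we can then solve its normal part by adding a divergence-free tensor to $w$. This gives \eqref{bdry}.

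Now let $h=h_1+\delta^*Y$, where
\[ \beta(\delta^*Y)=\omega-\beta(h_1),\qquad Y|_{\partial X}=0. \]
Then $\beta(h)=\omega$. The flow of $Y$ fixes the boundary pointwise, so it does not change $\gamma_g$ or $\pi_g$. The operators $\cB_i$ depend only on these data. Since the right hand sides of \eqref{GC} vanish at $g_0$, the restriction of $(\cG'h)(dt,\cdot)$ to $\{t=0\}$ depends only on their variations. So $h$ also satisfies \eqref{bdry}.

Finally set
\[ s=(\cG'h-\Sigma_0'h)+(\Lambda\omega-F)-\cR(0,Z)\in W^{1,p}. \]
Each of the three terms is divergence-free. By \eqref{Sigma'} and \eqref{bdry} we have $s(dt,\cdot)=(V+Z)-V-Z=0$ on $\{t=0\}$. Thus $s\in\ker\cD_{g_0}$, and by \eqref{lin} the linearization maps $(h,s,Z)$ to $(F,b_0,b_1,b_2)$. \qed

\section{The constraint equations on $M$}\label{sec:constraints}

In this section we prove Theorem \ref{thm:constraints}, so $M$ may have boundary and $\gamma$ may be indefinite. Choose an auxiliary Riemannian metric, analytic in case (1), and let $J$ be the sign of the endomorphism that represents $\gamma$ in this metric. Then $J$ is a section of $\cS$ with $J^2=I$, and $\gamma(J\cdot,\cdot)$ is Riemannian. We use this metric for all norms, so that on $\cS$ the inner product is $\langle A,B\rangle=A\cdot JBJ$. If $\gamma$ is Riemannian then $J=I$.

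Let $\cZ$ and $\cZ^\alpha$ be the spaces of smooth and of $C^\alpha$ divergence-free sections of $\cS$. We write $\Vert\cdot\Vert_0$ for the supremum norm.

\subsection{Preliminary results on the linearized constraints}
We call $\pi\in\cS$ {\em admissible} if $\tr\pi>0$, the rank of $K(\pi)$ is at least three, and, when $\gamma$ is Riemannian, $\pi$ is positive definite. This condition is open and invariant under positive scaling. Let $N=N(\pi)=JK(\pi)J$, so that $dQ_\pi(w)=-2\langle N,w\rangle$. Let $\Pi_\pi$ be the orthogonal projection of $\cS$ onto $N^\perp$.

For a vector field $Y$ put $DY=J(\delta^*Y)J$. A section $w$ is divergence-free exactly when $\int\langle w,DY\rangle=0$ for all $Y\in H^1_0$, where $H^1_0=H^1$ if $M$ is closed.

\begin{lem}\label{lem:fredholm}
Let $\Pi$ be either the identity, or $\Pi_\pi$ for an admissible section $\pi\in C^\alpha$. Then $\cC=\{Y\in H^1_0:\Pi DY=0\}$ is a finite dimensional subspace of $C^{1,\alpha}$. If $F\in C^\alpha$ is $L^2$-orthogonal to $D\cC$, there is a unique $Y\in H^1_0$, $L^2$-orthogonal to $\cC$, such that $F+\Pi DY$ is divergence-free. It satisfies
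\[ \Vert Y\Vert_{H^1}\leq C\Vert\dv F\Vert_{H^{-1}},\qquad \Vert Y\Vert_{C^{1,\alpha}}\leq C\Vert F\Vert_{C^\alpha}, \]
and it is smooth if $\Pi$ and $F$ are. If $\Pi$ is the identity, then $D\cC=0$ and $\Vert DY\Vert_{C^k}\leq C_k\Vert\dv F\Vert_{C^k}$ for all $k\geq0$.
\end{lem}

\begin{proof}
The symbol of $D$ at a nonzero covector takes each nonzero vector to a nonzero endomorphism of rank at most two, which cannot be a multiple of $N$. So the symmetric form $\int\langle\Pi DY,DY'\rangle$ satisfies the Legendre--Hadamard condition. It is nonnegative with kernel $\cC$. The claims follow from G\aa rding's inequality, the Fredholm alternative, and the Schauder and $L^p$ estimates for systems in divergence form \cite{GM}.
\end{proof}

For admissible $\pi\in C^\alpha$ we have $D\cC=\{uN:u\in\cU\}$, where $\cU=\cU(\pi)$ is a finite dimensional space of $C^\alpha$ functions. We claim that
\begin{equation}\label{range}
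dQ_\pi(\cZ^\alpha)=\Big\{f\in C^\alpha:\int_M fu=0\text{ for all }u\in\cU\Big\}.
\end{equation}
The inclusion from left to right holds because $\cZ^\alpha$ is orthogonal to $D\cC$. For the converse, apply the lemma to $F=-fN/(2|N|^2)$. We call $\pi$ {\em regular} if $\cU=0$. Taking the trace of $DY=uN$ gives $\int u\tr\pi=(n-1)\int\dv Y=0$, so
\begin{equation}\label{sign}
\text{every nonzero } u\in\cU \text{ is positive somewhere.}
\end{equation}

\subsection{Adding oscillations}
A {\em wave system} consists of a finite open cover $U_1,\dots,U_r$ of $M$ of multiplicity at most $n+1$, functions $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j^2=1$, and the following smooth data on each $U_j$: a function $\varphi_j$ without critical points, and trace-free sections $A_j,B_j$ of $\cS$ of norm at most $2$, with
\[ A_j\nabla\varphi_j=B_j\nabla\varphi_j=0,\qquad A_j\cdot A_j=B_j\cdot B_j=1,\qquad A_j\cdot B_j=0. \]
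Here $\nabla$ is the gradient for $\gamma$. On $U_j$ we write
\[ z_j(\pi)=\pi\cdot A_j+\sqrt{-1}\,\pi\cdot B_j. \]

The next lemma increases $Q(\pi)$ by a prescribed amount, at a polynomial cost in $C^1$. It uses Kuiper's corrugation, in the form given by Conti--De Lellis--Sz\'ekelyhidi \cite{CDS}. The effect of transverse traceless waves on the scalar constraint is familiar from high-frequency solutions in general relativity; see for instance Touati \cite{Touati}.

\begin{lem}\label{lem:stage}
Given $c>0$ there are $a_*,C_*>0$, depending only on $n$ and $c$, and for each wave system there are $q\geq1$ and $\e_*>0$, with the following property. Let $0<\e<\e_*$, and suppose that a section $\pi$ and a function $a$ satisfy
\[ |\pi|\leq c^{-1},\quad |z_j(\pi)|\geq c\text{ on }U_j,\quad |a|\leq a_*,\quad \Vert\pi\Vert_{C^1},\Vert a\Vert_{C^1}\leq\e^{-1}. \]
Then there is a $w\in\cZ$ such that
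\begin{enumerate}
\item $\Vert w\Vert_0\leq C_*\Vert a\Vert_0+\e$ and $\Vert w\Vert_{C^1}\leq\e^{-q}$,
\item $\Vert Q(\pi+w)-Q(\pi)-a^2\Vert_0\leq\e$,
\item each $w(x)$ is within $\e$ of a linear combination of those $A_j(x),B_j(x)$ for which $x\in U_j$, with coefficients in $[-1,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a quantity {\em moderate} if each of its $C^k$ norms is at most $C_k\e^{-m_k}$, with $C_k,m_k$ independent of $\pi$, $a$ and $\e$. Mollifying at scale $\e^3$ gives moderate $\pi_0$ and $\tilde a$, within $O(\e^2)$ of $\pi$ and $a$. Here and below, the constants in $O(\e^2)$ may depend on the wave system.

The mean value of $e^{\sqrt{-1}\omega\cos\theta}$ over $\theta\in\R/2\pi\mathbf{Z}$ is a real, even, analytic function $1-\omega^2/4+\cdots$ of $\omega$. So near $s=0$ there is a smooth odd function $\omega(s)$ such that
\[ \Gamma(s,\theta)=\sqrt{1+s^2}\,e^{\sqrt{-1}\omega(s)\cos\theta}-1 \]
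has mean value zero in $\theta$. It satisfies $|\Gamma|\leq C|s|$.

We define $\pi_1,\dots,\pi_r$ inductively. Given a moderate $\pi_{j-1}$, put
\[ z=z_j(\pi_{j-1}),\qquad \zeta=z\,\Gamma\big(\chi_j\tilde a/|z|,\theta\big),\qquad W_j(x,\theta)=(\mathrm{Re}\,\zeta)A_j+(\mathrm{Im}\,\zeta)B_j, \]
and $\pi_j=\pi_{j-1}+W_j(x,L_j\varphi_j(x))$, with $L_j$ to be chosen. We have $|\zeta|\leq C|\chi_j\tilde a|$, and at most $n+1$ of the $W_j$ are nonzero at any point. So if $a_*$ is small in terms of $n$ and $c$, then $|z|\geq c/2$ and $|\zeta|\leq1$ at every step. Hence $W_j$ is well defined and moderate. Since $A_j$ and $B_j$ are trace-free,
\begin{equation}\label{increment}
Q(\pi_j)-Q(\pi_{j-1})=|z+\zeta|^2-|z|^2=\chi_j^2\tilde a^2.
\end{equation}

Let $\dv_x$ be the divergence at fixed $\theta$. The vector field $\dv_xW_j$ has mean value zero in $\theta$, and $V\mapsto V\nabla\varphi_j$ maps $\cS$ onto $TM$. So there is a moderate section $V_j(x,\theta)$, periodic in $\theta$ and supported over $\operatorname{supp}\chi_j$, with
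\[ (\partial_\theta V_j)\nabla\varphi_j=-\dv_xW_j. \]
Take $L_j$ to be a fixed negative power of $\e$ such that $L_j^{-1}\Vert V_j\Vert_{C^1}\leq\e^2$. Then $\pi_j$ is moderate, which completes the induction.

Let $w'=\sum_j(W_j+L_j^{-1}V_j)(x,L_j\varphi_j)$. As $W_j\nabla\varphi_j=0$, we have
\[ \dv w'=\sum_jL_j^{-1}(\dv_xV_j)(x,L_j\varphi_j)=O(\e^2). \]
Lemma \ref{lem:fredholm}, with $\Pi$ the identity, gives a moderate $w=w'+DY\in\cZ$ with $\Vert DY\Vert_0=O(\e^2)$. Thus $w=\pi_r-\pi_0+O(\e^2)$. For small $\e$ this gives (1) and (3), and (2) follows by summing \eqref{increment}.
\end{proof}

\subsection{An approximate null solution}
Let $\cE\subset\cS$ be the bundle of trace-free endomorphisms commuting with $J$. These are symmetric for the Riemannian metric, and $Q(\sigma)=|\sigma|^2$ on $\cE$. Put $\rho^2=n/(n-1)$, so that
\[ Q(I+\sigma)=|\sigma|^2-\rho^2,\qquad\sigma\in\cE. \]
Suppose that $|\sigma|=\rho$. Let $-\mu=-\mu(\sigma)$ be the lowest eigenvalue of $\sigma$, and let $e$ be a corresponding unit eigenvector with $Je=\pm e$. Writing $e\otimes e$ for the orthogonal projection onto $e$, we have
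\begin{equation}\label{split}
\sigma=-\mu\,e\otimes e+\frac{\mu}{n-1}(I-e\otimes e)+\sigma_e,\qquad |\sigma_e|^2=\rho^2(1-\mu^2),
\end{equation}
where $\sigma_e\in\cE$ and $\sigma_ee=0$. So $\mu\leq1$, with equality only if $\sigma=\rho^2(I/n-e\otimes e)$.

If $\mu<1$, then $\pi=I+\sigma$ is admissible. Indeed its eigenvalues are positive, and the eigenvalues $k_i$ of $K(\pi)$ satisfy $\sum_{i<j}k_ik_j=0$. If at most two of the $k_i$ were nonzero, then at most one would be, and $\pi=(\tr K)I-K$ would be singular.

There is a smooth section of $\cE$ with $|\sigma|=\rho$ and $\mu<1$. If $\gamma$ is indefinite, normalize the trace-free part of $\pm J$, choosing the sign for which the lowest eigenvalue is multiple. If $\gamma$ is definite and $n=3$, normalize $v\otimes v-I/3$ for a unit vector field $v$. If $\gamma$ is definite and $n\geq4$, the cone $\{|v|^2I/n-v\otimes v\}$ has codimension $n(n+1)/2-1-n>n$ in each fiber of $\cE$. A generic section misses it, and we normalize such a section.

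By \eqref{split} we can fix $b_0\in(\frac12,1)$ such that if $\mu(\sigma)\geq b_0$, then all the other eigenvalues of $\sigma$ are positive. Then fix $b\in(b_0,1)$ such that the compact set
\[ \cK=\{\sigma\in\cE:|\sigma|=\rho,\ \mu(\sigma)\leq b\} \]
has a smooth section. From now on we take $c=\min\{\frac14\rho\sqrt{1-b^2},\frac1{2n}\}$.

\begin{lem}\label{lem:adapted}
For every smooth section $\sigma$ of $\cK$ and every $\eta>0$, there is a wave system such that on each $U_j$:
\begin{enumerate}
\item $|z_j(\sigma)|\geq2c$,
\item $A_j$ and $B_j$ are within $\eta$ of $\cE$,
\item $|A_je|,|B_je|\leq\eta$ at the points where $\mu(\sigma)\geq b_0$, with $e$ as in \eqref{split}.
\end{enumerate}
\end{lem}

\begin{proof}
At a point $x$ choose $e$ as in \eqref{split}, and let $A=\sigma_e/|\sigma_e|$. Then $\sigma\cdot A=|\sigma_e|\geq4c$. The space $\{B\in\cE_x:Be=0\}$ has dimension $n(n-1)/2-1\geq2$ if $\gamma$ is definite, and dimension at least $n-2\geq2$ otherwise. Choose a unit element $B$ of it orthogonal to $A$, and a function $\varphi$ with $\nabla\varphi(x)=e$.

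Near $x$, the trace-free elements of $\cS$ which annihilate $\nabla\varphi$ form a vector bundle. Extend $A,B$ to sections of it, orthonormal for the dot product. In a small neighborhood of $x$ they have norm at most $2$, and (1) and (2) hold. So does (3): if $\mu(\sigma(x))<b_0$ it is vacuous near $x$, and otherwise the lowest eigenvalue is simple and its eigenline is continuous. Finally, refine the resulting cover of $M$ to a finite one of multiplicity at most $n+1$, and choose the $\chi_j$.
\end{proof}

Waves of this kind increase $|\sigma|$, and they leave the lowest eigenvalue almost unchanged wherever it is close to its extreme value. After rescaling we are back in $\cK$, but closer to $\cZ$.

\begin{prop}\label{prop:approx}
Let $d$ be the infimum of $\Vert\sigma-v\Vert_0$ over smooth sections $\sigma$ of $\cK$ and $v\in\cZ$. Then $d=0$.
\end{prop}

\begin{proof}
In this proof $C$ depends only on $n$ and $c$. Fix a constant $a\in(0,a_*]$, small in terms of $n$, $b_0$ and $b$, and let $\Theta=(1+a^2/\rho^2)^{1/2}>1$. Given $\sigma$ and a small $\eta<a$, take the wave system of Lemma \ref{lem:adapted}. Apply Lemma \ref{lem:stage} to $\sigma$ and $a$, with $\e\leq\eta$ sufficiently small. The resulting $w\in\cZ$ is within $C\eta$ of $\cE$, and $|we|\leq C\eta$ wherever $\mu(\sigma)\geq b_0$.

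Project $\sigma+w$ orthogonally to $\cE$ and rescale it to have length $\rho$. This gives a smooth section $\sigma'$. Since $|Q(\sigma+w)-\rho^2-a^2|\leq\eta$, we have
\begin{equation}\label{rescale}
\Vert\sigma+w-\Theta\sigma'\Vert_0\leq C\eta,\qquad\Vert\sigma'-\sigma\Vert_0\leq Ca.
\end{equation}

We claim that $\mu(\sigma')\leq b$. Where $\mu(\sigma)<b_0$, this follows from $b_0+Ca\leq b$. Where $\mu(\sigma)\geq b_0$ we have $|\Theta\sigma'e+\mu(\sigma)e|\leq C\eta$, so $\Theta\sigma'$ has an eigenvalue within $C\eta$ of $-\mu(\sigma)<-\frac12$. This must be the lowest eigenvalue, because by \eqref{rescale} and the choice of $b_0$ all the others exceed $-Ca$. Hence $\mu(\sigma')\leq(b+C\eta)/\Theta\leq b$ once $\eta$ is small.

So $\sigma'$ is a section of $\cK$, and for every $v\in\cZ$,
\[ \Theta d\leq\Vert\Theta\sigma'-(v+w)\Vert_0\leq\Vert\sigma-v\Vert_0+C\eta. \]
Letting $\eta\to0$ and taking the infimum gives $\Theta d\leq d$. Thus $d=0$.
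\end{proof}

\subsection{A H\"older continuous null solution}

\begin{prop}\label{prop:holder}
For some $\alpha\in(0,1)$ there are an admissible $\pi\in\cZ^\alpha$ with $Q(\pi)=0$, and a wave system with $|z_j(\pi)|\geq c$ on each $U_j$.
\end{prop}

\begin{proof}
Let $\delta>0$ be small. By Proposition \ref{prop:approx} there are a section $\sigma$ of $\cK$ and $v\in\cZ$ with $\Vert\sigma-v\Vert_0\leq\delta^2$. Then $\pi_0=I+(1-\delta)v\in\cZ$ has $Q(\pi_0)=-2\rho^2\delta+O(\delta^2)$, so that $\delta\leq-Q(\pi_0)\leq4\delta$. Fix a wave system with $|z_j(I+\sigma)|=|z_j(\sigma)|\geq2c$, and let $q$ be the exponent given for it by Lemma \ref{lem:stage}.

Choose $\e_1<\delta/4$ very small, and set $\e_{k+1}=\e_k^{q+2}$. Define $\pi_{k+1}=\pi_k+w_k$, where $w_k$ is obtained by applying Lemma \ref{lem:stage} to $\pi_k$ with
\[ \e=\e_{k+1},\qquad a=a_k=\big(-Q(\pi_k)-2\e_{k+1}\big)^{1/2}. \]
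We check inductively that this is possible, and that for $k\geq1$
\begin{equation}\label{induct}
\e_k\leq-Q(\pi_k)\leq3\e_k,\qquad\Vert\pi_k\Vert_{C^1}\leq\e_k^{-q-1}.
\end{equation}
For $k=0$ we have $a_0\leq2\sqrt\delta$, and the $C^1$ hypotheses of the lemma hold if $\e_1$ is small. For $k\geq1$, \eqref{induct} gives $\e_k/2\leq a_k^2\leq3\e_k$ and $\Vert a_k\Vert_{C^1}\leq C\e_k^{-q-3/2}\leq\e_{k+1}^{-1}$. Summing the estimates for the earlier $w_i$, we get
\begin{equation}\label{close}
\Vert\pi_k-(I+\sigma)\Vert_0\leq C\sqrt\delta.
\end{equation}
Since $C_*$ does not depend on the wave system, the constant here depends only on $n$ and $c$. So for small $\delta$ the remaining hypotheses hold as well. Conclusions (1) and (2) of the lemma then give \eqref{induct} for $k+1$.

For $k\geq1$ we have $\Vert w_k\Vert_0\leq C\e_k^{1/2}$ and $\Vert w_k\Vert_{C^1}\leq\e_k^{-q(q+2)}$. By interpolation, $\pi_k$ converges in $C^\alpha$ as soon as $(1-\alpha)/2>\alpha q(q+2)$. The limit $\pi$ is divergence-free, has $Q(\pi)=0$, and satisfies \eqref{close}. The set $I+\cK$ is compact and consists of admissible elements, so $\pi$ is admissible if $\delta$ is small.
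\end{proof}

\subsection{Removing the cokernel}
The solution just found need not be regular. We use the second order term in \eqref{dQ} to move to one that is. This kind of argument is used for second order openness in control theory; see \cite[Chapter 20]{AS}.

\begin{prop}\label{prop:regular}
There is a regular admissible $\pi\in\cZ^\alpha$ with $Q(\pi)=0$.
\end{prop}

\begin{proof}
Let $\pi$ be as in Proposition \ref{prop:holder}, and suppose that $\cU\neq0$. By \eqref{sign} and the compactness of the unit sphere of $\cU$, there are finitely many interior points such that each nonzero $u\in\cU$ is positive at one of them. Take smooth functions $f_1,\dots,f_m$ with small disjoint supports around these points, each contained in some $U_j$, and with $\int f_i^2=1$. The functionals $\ell_i(u)=\int uf_i^2$ then also have the property that each nonzero $u$ has $\ell_i(u)>0$ for some $i$. So the convex cone that they generate is all of $\cU^*$, and in particular it contains $-\sum\ell_i$. It follows that the quadratic map
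\[ \Phi_\infty:\R^m\to\cU^*,\qquad \Phi_\infty(s)=\sum s_i^2\ell_i, \]
has a zero with all $s_i>0$. At this zero its derivative is surjective.

Suppose that $f_i$ is supported in $U_j$, and let $z=z_j(\pi)$. For large $L$ define
\[ v_i'=\sqrt2\,f_i\cos(L\varphi_j)\,\frac{(\mathrm{Im}\,z)A_j-(\mathrm{Re}\,z)B_j}{|z|}. \]
Then $dQ_\pi(v_i')=0$ and $Q(v_i')=2f_i^2\cos^2(L\varphi_j)$. Also $\dv v_i'\to0$ in $H^{-1}$ as $L\to\infty$. To see this, note that if $z/|z|$ is replaced by a smooth function, then the divergence is bounded and converges weakly to zero in $L^2$. The general case follows by uniform approximation.

The section $v_i'$ is pointwise orthogonal to $N$, and hence to $D\cC$. So Lemma \ref{lem:fredholm} gives $v_i=v_i'+\Pi_\pi DY_i\in\cZ^\alpha$, with $dQ_\pi(v_i)=0$ and $\Vert v_i-v_i'\Vert_{L^2}\to0$. Write $v(s)=\sum s_iv_i$. The quadratic maps $\Phi_L(s)(u)=\int u\,Q(v(s))$ converge to $\Phi_\infty$. By Lemma \ref{lem:graves} we can fix $L$ so that $\Phi_L$ has a zero $s_0$ at which its derivative is surjective.

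Now define $G_\e:\R^m\times\cZ^\alpha\to C^\alpha$ by
\[ G_\e(s,y)=dQ_\pi(y)+Q\big(v(s)+\e y\big). \]
By \eqref{dQ},
\begin{equation}\label{blowup}
Q\big(\pi+\e v(s)+\e^2y\big)=\e^2G_\e(s,y).
\end{equation}
By \eqref{range} and the choice of $s_0$, the map $G_0$ has a zero $(s_0,y_0)$ at which its derivative is surjective. By Lemma \ref{lem:graves}, for small $\e>0$ the map $G_\e$ has such a zero $(s,y)$ nearby. The tensor $\pi'=\pi+\e v(s)+\e^2y$ is then admissible. Equation \eqref{blowup} shows that $Q(\pi')=0$, and its derivative shows that $dQ_{\pi'}$ maps $\cZ^\alpha$ onto $C^\alpha$. By \eqref{range}, $\pi'$ is regular.
\end{proof}

\subsection{The proof of Theorem \ref{thm:constraints}}
Let $\pi$ be given by Proposition \ref{prop:regular}. For $(A,k)\in\cS\times\R$ near the graph of $(\pi,0)$, define
\[ \Psi(A,k)=A+rN(A), \]
where $r$ is the small root of the equation $Q(A+rN(A))=k$. This root is simple, since $N(\pi)\neq0$. So $\Psi$ is smooth, and it is analytic in case (1). We have $\Psi(\pi,0)=\pi$, and the derivative of $\Psi$ in $A$ at $(\pi,0)$ is $\Pi_\pi$.

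Fix $\alpha'\in(0,\alpha)$, and consider the map
\[ (Y,\tau,\e)\mapsto\Psi(\tau+DY,\e f)\in C^{\alpha'}(\cS)/\cZ^{\alpha'}. \]
Here $\tau\in C^{\alpha'}(\cS)$, and $Y$ ranges over the $C^{1,\alpha'}$ vector fields which vanish on $\partial M$ and are orthogonal to $\cC$. The map is smooth near $(0,\pi,0)$ and vanishes at this point. Since $D\cC=0$, Lemma \ref{lem:fredholm} says that its derivative in $Y$ there is an isomorphism. By the implicit function theorem, for $\tau$ close to $\pi$ in $C^{\alpha'}$ and small $\e>0$, there is a small $Y$ with
\begin{equation}\label{final}
\dv\Psi(\tau+DY,\e f)=0.
\end{equation}
As $\alpha'<\alpha$, we can take $\tau$ to be smooth. In case (1) we can take it to be analytic, by Grauert's embedding theorem \cite{Grauert} and polynomial approximation.

Equation \eqref{final} is a second order system for $Y$ in divergence form. Its linearization has leading coefficients uniformly close to those in Lemma \ref{lem:fredholm}, so it satisfies the Legendre--Hadamard condition. The $C^{1,\alpha'}$ solution $Y$ is therefore smooth in the interior, by difference quotients and Schauder estimates \cite{GM}. In case (1) it is analytic in the interior, since smooth solutions of analytic elliptic systems are analytic \cite{Morrey}.

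The tensor $\e^{-1/2}\Psi(\tau+DY,\e f)$ is divergence-free, and $Q$ takes the value $f$ on it. Admissibility, and the surjectivity of $dQ:\cZ^{\alpha'}\to C^{\alpha'}$, are open conditions in $C^{\alpha'}$ and are invariant under positive scaling. So this tensor is admissible and regular. If $M$ is closed it is smooth everywhere, and then the preimage of a smooth function constructed in the proof of \eqref{range} is smooth. This gives (2). \qed

\section{An obstruction on noncompact manifolds}\label{sec:noncompact}

In this section $\gamma$ is Riemannian and $\lambda=0$. The quadratic form $P(A)=(\tr A)^2-|A|^2$ on $\cS$ has Lorentzian signature, and the scalar constraint reads $P(K)=\kappa R(\gamma)$.

\begin{lem}\label{lem:flux}
Let $\gamma$ be a metric on $U=[t_0,t_1)\times T^{n-1}$, where $t_1\leq\infty$. Let $Y=\nabla t/|\nabla t|^2$ and $A=-\delta^*Y$. Suppose that $\kappa R(\gamma)$, $\tr A$ and $P(A)$ are positive, and that
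\[ \int_U\sqrt{\kappa R(\gamma)P(A)}\,dV=\infty. \]
Then $(U,\gamma)$ has no isometric immersion as a hypersurface of a Ricci-flat manifold with normal of sign $\kappa$.
\end{lem}

\begin{proof}
For such an immersion $P(K)>0$. So $\tr K$ never vanishes, and we can choose the normal so that $\tr K>0$. The pairing $\pi\cdot A=\tr K\tr A-K\cdot A$ is the polarization of $P$. By the reverse Cauchy--Schwarz inequality, $\pi\cdot A\geq\sqrt{P(K)P(A)}$. Pairing instead with the null elements $v\otimes v$ shows that $\pi\geq0$. Since $Y$ is normal to the level sets of $t$, the flux $y(t)$ of $\pi Y$ through them is nonnegative. As $\dv(\pi Y)=-\pi\cdot A$, we get
\[ \int_{[t_0,t]\times T^{n-1}}\sqrt{\kappa R(\gamma)P(A)}\,dV\leq y(t_0)-y(t)\leq y(t_0) \]
for all $t<t_1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncompact}]
We construct one end for each sign. In both cases $Y=\partial_t$.

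For $\kappa=1$ take $\gamma=dt^2+\phi^2|dx|^2$ with $\phi=1+\sqrt{1-t}$, on $[t_0,1)\times T^{n-1}$. Then $\tr A=-(n-1)\phi'/\phi>0$, and
\[ P(A)=(n-1)(n-2)(\phi'/\phi)^2,\qquad R(\gamma)=-2(n-1)\phi''/\phi-P(A). \]
For $t_0$ close to $1$ these are positive, and comparable to $(1-t)^{-1}$ and $(1-t)^{-3/2}$ respectively. The integrand in Lemma \ref{lem:flux} is comparable to $(1-t)^{-5/4}$, so the lemma applies.

For $\kappa=-1$ take
\[ \gamma=e^{2\psi}dt^2+e^{-2t}\big(dx_1^2+e^{-2\psi}dx_2^2+dx_3^2+\dots+dx_{n-1}^2\big) \]
on $[0,\infty)\times T^{n-1}$, where $\psi=\eta\sum_{k\geq0}\chi(t-k)\sin(L_kx_1)$. Here $\chi\in C_c^\infty(0,1)$ is nonzero, $\eta>0$ is small, and the $L_k\geq e^{nk}$ are integers. The eigenvalues of $A$ are $-\partial_t\psi$, $1+\partial_t\psi$, and $1$ with multiplicity $n-2$. The formula for the scalar curvature of a diagonal metric gives
\[ R(\gamma)=-n(n-1)-2e^{2t}(\partial_{x_1}\psi)^2+O(\eta). \]
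The error involves only $\psi$, $\partial_t\psi$ and $\partial_t^2\psi$, so it is uniform in the $L_k$. For small $\eta$ we thus have $\tr A>0$, $P(A)\geq1$ and $-R(\gamma)\geq1+(\partial_{x_1}\psi)^2$. The volume density is $e^{-(n-1)t}$. So the integral over $\{k\leq t\leq k+1\}$ is at least a fixed positive multiple of $L_ke^{-(n-1)k}$, and again the lemma applies.

Join these two ends to obtain a smooth metric on $\R\times T^{n-1}$. On each end the hypotheses of Lemma \ref{lem:flux} are open in the Whitney $C^2$ topology. By Whitney's approximation theorem, real analytic metrics are dense in this topology, so one of them satisfies the hypotheses on both ends. Along an immersion of this connected manifold the sign $\kappa$ is constant, and each sign is excluded by one of the ends.
\end{proof}

\end{document}
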